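\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Universal Ergodic Theorems for P\'olya Urn Schemes]{Universal Ergodic Theorems for Infinite Color P\'olya Urn Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the P\'olya urn whose colors are the elements of a countable group $G$ and whose replacements follow a random walk with step distribution $\mu$. We show that one realization of this urn obeys the strong law in all measure preserving actions of $G$ at once. If $\mu$ is symmetric and has finite entropy then, almost surely, Birkhoff's theorem and the maximal inequality hold along the sequence of colors for every action and every $f\in L^p$, $p>1$. With or without symmetry, the random configuration of the urn approaches the expected configuration in operator norm, uniformly over all unitary representations. This holds even when the two are asymptotically singular, and it fails for independent samples. For both theorems we find the exact condition on the masses of $\mu$, which is slightly weaker than finite entropy. The corresponding mean ergodic theorem needs no condition.
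\end{abstract}

\maketitle

\section{Introduction}

The basic theorem about urn schemes with finitely many colors, which go back to P\'olya \cite{Polya}, is that the proportions of the colors converge almost surely \cite{AK,Janson04}. Infinitely many colors were first allowed by Blackwell and MacQueen \cite{BM}. Bandyopadhyay and Thacker \cite{BT17,BT16} and Mailler and Marckert \cite{MM} built a general theory by representing the colors as a branching Markov chain on the random recursive tree. Its guiding principle is that after $n$ draws the urn looks like the associated Markov chain at time $\log n$.

In \cite{BT16} this principle is established as weak convergence in probability, for chains which have a scaling limit, and the question of almost sure convergence is raised. Strong laws have since been proved for uniformly ergodic chains \cite{BJT}, under Lyapunov or quasi-compactness conditions \cite{MV,JMV}, and for random walks with Gaussian or stable limits \cite{MM,Janson21,BR}. For branching random walks on general groups, the boundary behavior and the entropy of the empirical measure are studied in \cite{KW,CH,BKKS}.

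In this paper we ask in how strong a sense the principle is true. We take the urn associated with a random walk on an arbitrary countable group $G$, with step distribution $\mu$ and colors $Z_1,Z_2,\dots$. Whenever $G$ acts on a probability space $X$, the points $xZ_1,xZ_2,\dots$ are the colors of an urn on $X$. One realization of $(Z_n)$ therefore drives uncountably many urn schemes. We show that a single null set serves for all of them, so that the action may even be chosen after the realization has been seen.

To describe the results, let $\eps(u):=\mu\{g:\mu(g)<e^{-u}\}$. The Shannon entropy of $\mu$ equals $\int_0^\infty\eps(u)\,du$. Put
\begin{equation}\label{eq:K}
K(s):=\int_s^{e^s}\eps(u)\,du,\qquad s\ge0 .
\end{equation}
Finite entropy implies $K(s)\to0$. We prove that the following hold almost surely.
\begin{itemize}
\item[(a)] For every $\mu$, the mean ergodic theorem holds along $(Z_n)$ in all unitary representations of $G$ (Theorem \ref{thm:mean}).
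\item[(b)] If $K(s)\to0$, the difference between the random and the expected configuration tends to zero in operator norm, uniformly over all unitary representations (Theorem \ref{thm:norm}).
\item[(c)] If $\mu$ is symmetric and $K$ is bounded, then $\frac1n\sum_{k\le n}f(xZ_k)$ converges almost everywhere, for all measure preserving actions and all $f\in L^p$, $p>1$ (Theorem \ref{thm:pointwise}).
\end{itemize}
The conditions on $K$ in (b) and (c) are the best possible conditions on the masses of $\mu$, already for $G=\bZ$ (Theorem \ref{thm:sharp}).

Sequences with property (c) are called \emph{universally good}. The order of the quantifiers matters here. Kakutani's random ergodic theorem \cite{Kakutani} gives convergence along almost every random walk path once the action is fixed. Yet Lacey, Petersen, Rudolph and Wierdl \cite{LPRW} showed that the path of the simple random walk on $\bZ$ is not universally good. Universal theorems are known for random subsets and for return times in $\bZ$ \cite{Bourgain,BFKO}, with extensions within the class of amenable groups \cite{LaV,ZK}. Beyond amenable groups there are pointwise theorems for deterministic averages, such as convolution powers and spheres \cite{Stein,NS,BN}. We know of no earlier result of type (b) or (c) for urns or branching random walks on general groups.

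The usual way to handle all actions at once is to bound a Fourier transform uniformly in the frequency, or to compare with the mean in total variation. Neither is available here. On a free group of large rank the urn is asymptotically singular to its mean, and $n$ \emph{independent} samples from the walk at time $\log n$ violate (b) (Proposition \ref{prop:iid}). Our proof uses the dependence between the colors. The balls fall into many families of close relatives. Each family is large enough for its fluctuations to cancel. After a translation, which a unitary representation does not notice, it lives on a set small enough for a law of large numbers in $\ell^1$.

A related phenomenon is known in complexity theory. Generators built from expanders approximate products of permutation matrices of any dimension, while random generators do not \cite{RV,HPV}. Our proof of (c) also uses Stein's theory of symmetric semigroups \cite{Stein} and a form of the bootstrap argument of \cite{NSW,DR}.

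\subsection{Model}
Let $G$ be a countable group with identity $o$, and let $\mu$ be a probability measure whose support generates $G$ as a group. The urn starts with one ball, of color $Z_1=o$. For $n\ge2$ we draw a ball $D_n$ uniformly from $\{1,\dots,n-1\}$ and return it with a new ball of color
\[
Z_n=Z_{D_n}\xi_n .
\]
The \emph{steps} $\xi_n$ have law $\mu$, and all the $D_n$ and $\xi_n$ are independent. Joining $n$ to $D_n$ produces the random recursive tree.

\medskip\noindent{\bf Random configuration:} This is the probability measure
\[
A_n:=\frac1n\sum_{k=1}^n\delta_{Z_k}.
\]
In the notation of \cite{BT16}, $U_n=(n+1)A_{n+1}*\mu$ is the urn with $U_0=\mu$ and replacement kernel $R(g,\cdot)=\delta_g*\mu$. The colors drawn from it are $Z_2,Z_3,\dots$.

\medskip\noindent{\bf Associated random walk:} The walk which makes $\mu$-steps at rate one has at time $t$ the law
\[
P_t:=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}\,\mu^{*k}.
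\]
Its derivative in $t$ is $P_t'=(\mu-\delta_o)*P_t$. Differentiating the Poisson weights and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:der}
\|P_t'\|_1\le t^{-1/2}.
\end{equation}

\subsection{Notations}
\begin{itemize}
\item[(i)] Finite signed measures on $G$ are elements of $\ell^1(G)$, and convolution is written as a product. We write $|\nu|$ for the variation measure, $\nu(G)$ for the total mass, and $\nu^*(g):=\nu(g^{-1})$.
\item[(ii)] For a unitary representation $\pi$ of $G$, let $\pi(\nu):=\sum_g\nu(g)\pi(g)$. The norm of the full group $C^*$-algebra is
\[
\|\nu\|_*:=\sup_\pi\|\pi(\nu)\| .
\]
It is submultiplicative, and $|\nu(G)|\le\|\nu\|_*\le\|\nu\|_1$. For abelian $G$ it is the supremum norm of the Fourier transform.
\item[(iii)] An \emph{action} is a measure preserving right action of $G$ on a probability space $(X,\mathsf m)$. We put $\nu f(x):=\sum_g\nu(g)f(xg)$. This operator has norm at most $\|\nu\|_1$ on every $L^p$, and at most $\|\nu\|_*$ on $L^2$. The conditional expectation of $f$ given the $G$-invariant sets is denoted by $\bar f$.
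\item[(iv)] The letter $C$ denotes a finite constant which may change from line to line. It may depend on $\mu$, on $p$ and, in almost sure bounds, on the realization of the urn. It never depends on the representation or the action.
\end{itemize}

\subsection{Outline of the Paper}
Section \ref{sec:main} gives a decomposition of the fluctuations of the urn and derives (a), (b) and (c) from it. Section \ref{sec:sharp} shows that the entropy conditions are exact and that independent samples behave differently. Section \ref{sec:app} contains applications.

\section{Main Results and Their Proofs}\label{sec:main}

We use the continuous time embedding of Athreya and Karlin \cite{AK}, in which every ball gives birth at rate one. Let $N_t$ be the number of balls at time $t$, let $\FF_t$ be the history up to time $t$, and put
\[
a_t:=e^{-t}\sum_{k\le N_t}\delta_{Z_k},\qquad W_t:=a_t(G)=e^{-t}N_t .
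\]
The following facts are standard. We have $\bE a_t=P_t$. The variable $N_t$ is geometric, so $\bE W_t^k\le k!$. The martingale $W_t$ satisfies $\bE(W_t-W_s)^2\le e^{-s}$ for $t\ge s$, and it converges almost surely to some $W\in(0,\infty)$. If $t_n$ is the birth time of ball $n$, then
\begin{equation}\label{eq:embed}
A_n=a_{t_n}/W_{t_n},\qquad t_n-\log n\to-\log W .
\end{equation}
Since $e^ta_t$ increases with $t$, for $s\le t$ we also have
\begin{equation}\label{eq:fill}
a_s\le e^{t-s}a_t,\qquad \|a_t-a_s\|_1\le|W_t-W_s|+2(t-s)W_s .
\end{equation}

The \emph{family} founded at time $s$ by a ball $v$ consists of $v$, its children born after $s$, and their descendants. Translate each family on the left by $Z_v^{-1}$. Given $\FF_s$, the translated families are independent copies of the whole process.

\subsection{Decomposition Theorem}
The next lemma is the source of all our dimension free estimates.

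\begin{lemma}\label{lem:sampling}
Let $\Lambda\subseteq G$ be finite and let $V_1,\dots,V_r$ be disjoint finite sets. Suppose $x_v\in y_i\Lambda$ for all $v\in V_i$, where $y_1,\dots,y_r\in G$. Let $X_v$ be independent centered random signed measures supported on $\Lambda$, with $\bE\|X_v\|_1^2\le\sigma^2$. Then
\[
\Big\|\sum_v\delta_{x_v}X_v\Big\|_*^2\le r\Big(\sum_v\|X_v\|_1^2+\Theta\Big),
\]
where $\Theta\ge0$ and $\bE\Theta\le\sigma^2|\Lambda|^2\big(2\sum_i|V_i|^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
Put $d_i:=\sum_{v\in V_i}\delta_{x_v}X_v$. For a unitary representation $\pi$ and a unit vector $\eta$,
\[
\Big\|\sum_i\pi(d_i)\eta\Big\|^2\le r\sum_i\|\pi(d_i)\eta\|^2
=r\Big\langle\pi\Big(\sum_id_i^*d_i\Big)\eta,\eta\Big\rangle
\le r\Big\|\sum_id_i^*d_i\Big\|_1 .
\]
We have $\sum_id_i^*d_i=\sum_vX_v^*X_v+O$, where
\[
O:=\sum_i\sum_{\{v,w\}\subseteq V_i,\ v\ne w}
\big(X_v^*\delta_{x_v^{-1}x_w}X_w+X_w^*\delta_{x_w^{-1}x_v}X_v\big).
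\]
Take $\Theta:=\|O\|_1$. Terms which belong to different unordered pairs are orthogonal in $L^2(\bP;\ell^2(G))$, because some $X_v$ occurs exactly once in their inner product. Each term has second moment at most $4\sigma^4$. Hence $\bE\|O\|_2^2\le2\sigma^4\sum_i|V_i|^2$.

The element $y_i$ cancels in $x_v^{-1}x_w$, so $O$ is supported on $\Lambda^{-1}\Lambda^{-1}\Lambda\Lambda$. Therefore $\|O\|_1\le|\Lambda|^2\|O\|_2$, and the bound on $\bE\Theta$ follows.
\end{proof}

\begin{theorem}\label{thm:dec}
Let $s\ge2\tau\ge0$ and $u\ge0$, and let $\Lambda\subseteq G$ be finite and non-empty. There are random signed measures $F,B$ and a random variable $\zeta\ge0$ such that
\begin{gather*}
a_{s+u}-a_sP_u=F+B,\qquad |F|+|B|\le a_{s+u}+a_sP_u,\\
\|F\|_*^2\le5e^{-\tau}W_{s-\tau}W_s+\zeta,\qquad
\|B\|_1\le2W_{s-\tau}\big(P_\tau(\Lambda^c)+P_u(\Lambda^c)\big)+\zeta ,
\end{gather*}
and $\bE\zeta\le C(|\Lambda|^2e^{-s/2}+e^{-s/4})$ with an absolute constant $C$.
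\end{theorem}

\begin{proof}
By the branching property,
\[
a_{s+u}-a_sP_u=e^{-s}\sum_{v\le N_s}\delta_{Z_v}(c_v-P_u),
\]
where, given $\FF_s$, the $c_v$ are independent copies of $a_u$. The balls present at time $s$ belong to the $r:=N_{s-\tau}$ families founded at time $s-\tau$. Call a member $v$ of the family of ball $i$ \emph{good} if $Z_v\in Z_i\Lambda$, and let $V_i$ be the set of its good members. Let $X_v$ be the restriction of $c_v-P_u$ to $\Lambda$. Define
\[
F:=e^{-s}\sum_{v\text{ good}}\delta_{Z_v}X_v,
\]
and let $B$ be the remainder. The bound on $|F|+|B|$ is clear.

We apply Lemma \ref{lem:sampling} conditionally on $\FF_s$. We have $\|X_v\|_1^2\le(c_v(G)+1)^2$, and the right side has mean at most $5$ and bounded variance. So $\sum_v\|X_v\|_1^2\le5N_s+\Theta'$, where $\Theta'\ge0$ and $\bE[\Theta'\mid\FF_s]\le C\sqrt{N_s}$. It follows that
\[
\|F\|_*^2\le5e^{-\tau}W_{s-\tau}W_s+e^{-2s}r(\Theta+\Theta').
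\]
Now $\bE r^2\le2e^{2(s-\tau)}$ and $\bE\sum_i|V_i|^2\le2e^{s+\tau}$. By the Cauchy--Schwarz inequality, the last term has mean at most $C|\Lambda|^2e^{-s/2}$.

For the remainder we have
\[
\|B\|_1\le e^{-s}\sum_{v\le N_s}\Big(\mathbf 1_{\{v\text{ not good}\}}(c_v(G)+1)+c_v(\Lambda^c)+P_u(\Lambda^c)\Big).
\]
Group this sum by families. Given $\FF_{s-\tau}$, the right side is $e^{-(s-\tau)}$ times a sum of $r$ i.i.d.\ variables with mean $2P_\tau(\Lambda^c)+2P_u(\Lambda^c)$ and bounded second moment. Its deviation from its conditional mean has $L^2$ norm at most $Ce^{-(s-\tau)/2}\le Ce^{-s/4}$. Let $\zeta$ be the sum of the absolute value of this deviation and $e^{-2s}r(\Theta+\Theta')$.
\end{proof}

\subsection{Universal Mean Ergodic Theorem}

\begin{theorem}\label{thm:mean}
For every $\mu$, almost surely $\|A_n(\delta_o-\mu)\|_*\to0$. On this event, for every unitary representation $\pi$ of $G$, the operators $\frac1n\sum_{k\le n}\pi(Z_k)$ converge strongly to the orthogonal projection onto the invariant vectors.
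\end{theorem}

\begin{proof}
Fix positive integers $k,u,\tau$ and a finite set $\Lambda$. Apply Theorem \ref{thm:dec} for $s\in k^{-1}\bN$. The errors $\zeta$ have summable means. So almost surely, along this lattice,
\[
\limsup_s\|a_{s+u}-a_sP_u\|_*\le W\big(\sqrt5\,e^{-\tau/2}+2P_\tau(\Lambda^c)+2P_u(\Lambda^c)\big).
\]
Letting $\Lambda\uparrow G$ and then $\tau\to\infty$ shows that the left side is zero. By \eqref{eq:der} and \eqref{eq:fill},
\[
\limsup_{t\to\infty}\|a_t(\delta_o-\mu)\|_*\le W(u^{-1/2}+4/k).
\]
As $u$ and $k$ are arbitrary, the first assertion follows from \eqref{eq:embed}.

Since $\pi(\mu)$ is a contraction, the Hilbert space is the orthogonal sum of the kernel of $1-\pi(\mu)$ and the closure of its range. By strict convexity the kernel consists of the invariant vectors, and $\pi(A_n)$ fixes these. On the closure of the range $\pi(A_n)\to0$ strongly.
\end{proof}

\subsection{Uniform Strong Law}
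With $K$ as in \eqref{eq:K}, we consider two assumptions.
\begin{itemize}
\item[{\bf(A)}] $\sup_{s\ge0}K(s)<\infty$.
\item[{\bf(A$_0$)}] $K(s)\to0$ as $s\to\infty$.
\end{itemize}
Finite entropy implies {\bf(A$_0$)}, and {\bf(A$_0$)} implies {\bf(A)}.

\begin{theorem}\label{thm:norm}
If {\bf(A$_0$)} holds, then almost surely
\[
\|A_n-P_{\log n}\|_*\longrightarrow0 .
\]
\end{theorem}

\noindent{\bf Remark:} By bounded convergence $\|\bE A_n-P_{\log n}\|_*\to0$. Hence also $\|A_n-\bE A_n\|_*\to0$ almost surely.

\medskip
For this theorem and the next one we cut time into blocks. For $j\ge1$ put
\[
s_j:=j(\log j)^2,\qquad \tau_j:=s_{j+1}-s_j,\qquad R_j:=e^{j^5}.
\]
The $\tau_j$ increase, $\tau_j\ge(\log j)^2$, and $\tau_j\sim(\log j)^2$. Divide $(s_j,s_{j+1}]$ into $\lceil\tau_j^2\rceil$ equal intervals and let $\TT_j$ be the set of their right endpoints. The mesh of $\TT:=\bigcup_j\TT_j$ tends to zero at infinity.

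Let $\ell(g)$ be the infimum of $\sum_i\mu(g_i)^{-1/2}$ over all factorizations $g=g_1\cdots g_k$, $k\ge0$, into elements of the support of $\mu$. For a vector $\eta$ in a unitary representation $\pi$, let
\[
\EE(\eta):=\sum_g\mu(g)\|\pi(g)\eta-\eta\|^2=2\operatorname{Re}\langle\eta-\pi(\mu)\eta,\eta\rangle .
\]
If $\ell(g)<\infty$, the triangle inequality gives
\begin{equation}\label{eq:length}
\|\pi(g)\eta-\eta\|\le\ell(g)\,\EE(\eta)^{1/2}.
\end{equation}

\begin{prop}\label{prop:blocks}
Suppose {\bf(A)} holds. There are non-random numbers $b_j$, with $j^{-2}\le b_j\le C/j$, such that the sums
\begin{equation}\label{eq:bsum}
\sum_{m\le j\le\exp(e^m)}b_j
\end{equation}
are bounded in $m$, and tend to zero under {\bf(A$_0$)}. Moreover, almost surely the following hold for all $j\ge1$.
\begin{itemize}
\item[(a)] For $t\in\TT_j$ we have $a_t-a_{s_j}P_{t-s_j}=F^t+B^t$, where
\[
\|F^t\|_*\le Ce^{-\tau_j/2},\qquad\|F^t\|_1\le C,\qquad\|B^t\|_1\le Cb_j .
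\]
\item[(b)] Put $F_j:=F^{s_{j+1}}$, $B_j:=B^{s_{j+1}}$ and $\omega_j:=a_{s_{j+1}}+a_{s_j}P_{\tau_j}$. Then
\[
|F_j|+|B_j|\le\omega_j,\qquad\omega_j(G)\le C,\qquad\omega_j(\ell>R_j)\le Cj^{-2}.
\]
\item[(c)] The series $\sum_j(|F_j(G)|+|B_j(G)|)$ converges.
\end{itemize}
\end{prop}

\begin{proof}
Let $\iota(g):=1+\log(1/\mu(g))$, and write $\iota$ for $\iota(\xi_2)$. For $s\ge3$, assumption {\bf(A)} gives
\begin{equation}\label{eq:tails}
\eps(s)\le\frac{K(\log s)}{s-\log s}\le\frac Cs,\qquad
\bE\min(\iota,s)\le1+\log s+K(\log s)\le C\log s .
\end{equation}
In particular $u\,\bP(\iota>u)$ is bounded. So the non-increasing function
\[
\beta(s):=\bE\big[\min(\iota/s,1)^2\big]=\frac2{s^2}\int_0^su\,\bP(\iota>u)\,du
\]
is at most $C/s$. For $1\le r\le t$, Fubini's theorem gives
\begin{equation}\label{eq:beta}
\int_r^t\beta(s)\,ds\le2\int_0^t\frac{u\,\bP(\iota>u)}{\max(u,r)}\,du
\le\frac C{\sqrt r}+2\int_{\sqrt r-1}^t\eps(u)\,du .
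\end{equation}

Put $b_1:=1$ and $b_j:=\tau_j\beta(s_j)+j^{-2}$ for $j\ge2$. Then $b_j\le C/j$ and $\tau_j\beta(s_j)\le C\int_{s_{j-1}}^{s_j}\beta$. We bound \eqref{eq:bsum} using \eqref{eq:beta} with $r=s_{m-1}$ and $t=s_{\lfloor\exp(e^m)\rfloor}$. For large $m$, the interval $[\sqrt r-1,t]$ is covered by four consecutive intervals of the form $[s,e^s]$, the first starting at $\sqrt r-1$. This proves both claims about \eqref{eq:bsum}.

Let $\Lambda_j$ be the set of products $g_1\cdots g_k$, $k\ge0$, with $\sum_i\iota(g_i)\le s_j/10$. Each such word satisfies $1\le e^{s_j/10}e^{-k}\mu(g_1)\cdots\mu(g_k)$. Summing over all words gives $|\Lambda_j|\le2e^{s_j/10}$.

Let $u\le\tau_j$. If the walk is outside $\Lambda_j$ at time $u$, then the sum of $\min(\iota(g),s_j)$ over its steps $g$ exceeds $s_j/10$. This compound Poisson sum has variance $us_j^2\beta(s_j)$. By \eqref{eq:tails} its mean is at most $s_j/20$ for large $j$. Chebyshev's inequality then gives
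\[
P_u(\Lambda_j^c)\le400\,\tau_j\beta(s_j).
\]

For large $j$ and $t\in\TT_j$, apply Theorem \ref{thm:dec} with $s=s_j$, $\tau=\tau_j$, $u=t-s_j$ and $\Lambda=\Lambda_j$. The errors $\zeta^t$ have mean at most $Ce^{-s_j/4}$. Hence $\sum_j\sum_{t\in\TT_j}e^{s_j/5}\zeta^t<\infty$ almost surely. Since $\sup_tW_t<\infty$, we obtain (a) and the first two bounds in (b). For the finitely many remaining $j$ we take $F^t:=0$.

Suppose the walk has made at most $\sqrt R$ steps, each of $\mu$-mass at least $1/R$. Then its position has $\ell\le R$. Thus
\[
P_t(\ell>R)\le t\,\eps(\log R)+t/\sqrt R .
\]
As $\bE\omega_j=2P_{s_{j+1}}$, it follows from \eqref{eq:tails} that $\sum_jj^2\omega_j(\ell>R_j)$ has finite mean. This completes (b).

Finally, $|F_j(G)|\le\|F_j\|_*$ and $F_j(G)+B_j(G)=W_{s_{j+1}}-W_{s_j}$. The last difference has $L^2$ norm at most $e^{-s_j/2}$, and (c) follows.
\end{proof}

By telescoping, for $1\le m\le J$ and $t\in\TT_J$,
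\begin{equation}\label{eq:tel}
a_t=a_{s_m}P_{t-s_m}+\sum_{j=m}^{J-1}(F_j+B_j)P_{t-s_{j+1}}+F^t+B^t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Let $t\in\TT_J$ with $J\to\infty$, and take $m:=\lceil\log\log J\rceil$. By \eqref{eq:tel} and Proposition \ref{prop:blocks},
\[
\|a_t-a_{s_m}P_{t-s_m}\|_*\le C\sum_{j=m}^Jb_j\longrightarrow0 .
\]
By \eqref{eq:der}, $\EE(\pi(P_u)\eta)\le2u^{-1/2}$ for every unit vector $\eta$. So \eqref{eq:length} gives $\|(\delta_g-\delta_o)P_u\|_*\le\sqrt2\,\ell(g)u^{-1/4}$. Since $a_{s_m}\le\omega_{m-1}$ and $R_{m-1}=J^{o(1)}$,
\[
\|(a_{s_m}-W_{s_m}\delta_o)P_{t-s_m}\|_*\le CR_{m-1}(t-s_m)^{-1/4}+Cm^{-2}\longrightarrow0 .
\]
Also $\|P_{t-s_m}-P_t\|_1\le s_m(t-s_m)^{-1/2}\to0$. Hence $\|a_t-WP_t\|_*\to0$ along $\TT$, and by \eqref{eq:fill} along all $t$. The theorem now follows from \eqref{eq:embed} and \eqref{eq:der}.
\end{proof}

\subsection{Universal Pointwise Ergodic Theorem}

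\begin{theorem}\label{thm:pointwise}
Suppose $\mu$ is symmetric and {\bf(A)} holds. Then almost every realization of the urn has the following property. For each $1<p<\infty$ there is $C_p<\infty$ such that, for every action of $G$ on a probability space $(X,\mathsf m)$ and every $f\in L^p(\mathsf m)$,
\[
\Big\|\sup_{n\ge1}|A_nf|\Big\|_p\le C_p\|f\|_p ,
\]
and
\[
A_nf(x)=\frac1n\sum_{k=1}^nf(xZ_k)\longrightarrow\bar f(x)
\qquad\text{for $\mathsf m$-a.e.\ $x$ and in }L^p(\mathsf m).
\]
\end{theorem}

In every action, $(P_u)$ is a semigroup of self-adjoint Markov operators. We use two theorems of Stein about such semigroups \cite[Chapters III and IV]{Stein}. They hold for $1<p<\infty$, with constants depending only on $p$. The maximal theorem states that
\begin{equation}\label{eq:S1}
\|Mf\|_p\le C\|f\|_p,\qquad\text{where } Mf:=\sup_{u\ge0}P_u|f| .
\end{equation}
The multiplier theorem states that $\|\int_0^\infty\varphi(u)P_u'f\,du\|_p\le C\|\varphi\|_\infty\|f\|_p$. Taking for $\varphi$ a step function with random signs and using Khintchine's inequality, we get, for every increasing sequence $(u_i)$,
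\begin{equation}\label{eq:S2}
\Big\|\Big(\sum_i|P_{u_{i+1}}f-P_{u_i}f|^2\Big)^{1/2}\Big\|_p\le C\|f\|_p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Fix a realization for which $W_t\to W\in(0,\infty)$ and Proposition \ref{prop:blocks} holds. The rest of the proof is deterministic.

By interpolation with $L^\infty$ it is enough to treat $1<p\le2$. Fix $q\in(1,p)$. By the Marcinkiewicz theorem there is $\theta>0$ with the following property: a sublinear operator of norm at most $C$ on $L^q$ and at most $\delta$ on $L^2$ has norm at most $C\delta^\theta$ on $L^p$. We will also use the inequality
\begin{equation}\label{eq:ftc}
\sup_{a\le u\le b}|\nu P_uf|\le|\nu P_af|+\int_a^b|\nu P_u'f|\,du
\end{equation}
and the following consequences of the spectral theorem, for $\|f\|_2=1$:
\begin{equation}\label{eq:spec}
\|P_u'f\|_2\le\min(2,1/u),\qquad\EE(P_uf)\le Cu^{-1},\qquad\EE(P_u'f)\le Cu^{-3}.
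\end{equation}

For $J\ge3$ and $t\in\TT_J$, formula \eqref{eq:tel} with $m=1$ reads
\begin{equation}\label{eq:four}
a_t=P_t+\sum_{j\le J-1}F_jP_{t-s_{j+1}}+\sum_{j\le J-2}B_jP_{t-s_{j+1}}+\rho_t ,
\end{equation}
where $\rho_t:=F^t+B^t+B_{J-1}P_{t-s_J}$. We bound the maximal function of each term.

\medskip\noindent\emph{Step 1: Late times.} Put $T_j:=R_j^4$ and
\[
\Psi_jf:=\sum_g\omega_j(g)\sup_{u\ge T_j}|(\delta_g-\delta_o)P_uf| .
\]
By \eqref{eq:S1}, the supremum here is a bounded operator on $L^q$ and on $L^p$, uniformly in $g$. If $\ell(g)\le R_j$, then by \eqref{eq:length}, \eqref{eq:ftc} and \eqref{eq:spec} its norm on $L^2$ is at most $CR_jT_j^{-1/2}=C/R_j$. Using Proposition \ref{prop:blocks}(b) we get
\begin{equation}\label{eq:psi}
\|\Psi_jf\|_p\le C(R_j^{-\theta}+j^{-2})\|f\|_p\le Cj^{-2}\|f\|_p .
\end{equation}
For any signed measure $\nu$ with $|\nu|\le\omega_j$ we have
\begin{equation}\label{eq:late}
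\sup_{u\ge T_j}|\nu P_uf|\le|\nu(G)|\,Mf+\Psi_jf .
\end{equation}

\medskip\noindent\emph{Step 2: The terms $F_j$.} The operator $f\mapsto\sup_{u\le T_j}|F_jP_uf|$ is dominated by $\omega_jMf$, so it has norm at most $C$ on $L^q$. By \eqref{eq:ftc} and \eqref{eq:spec}, its norm on $L^2$ is at most
\[
C\|F_j\|_*\log T_j\le Cj^5e^{-\tau_j/2}.
\]
This decays faster than any power of $j$. Interpolating, and using Step 1 for $u\ge T_j$, we obtain
\begin{equation}\label{eq:Fsum}
\Big\|\sum_j\sup_{u\ge0}|F_jP_uf|\Big\|_p\le C\|f\|_p .
\end{equation}

\medskip\noindent\emph{Step 3: The terms $\rho_t$.} By Proposition \ref{prop:blocks}(a) and interpolation, $\rho_t$ has norm at most $C/J$ on $L^p$ for $t\in\TT_J$. Since $|\TT_J|\le C(\log J)^4$ and $p>1$,
\begin{equation}\label{eq:rho}
\sum_{J\ge3}\sum_{t\in\TT_J}\|\rho_tf\|_p^p\le C\|f\|_p^p .
\end{equation}

\medskip\noindent\emph{Step 4: The terms $B_j$.} If the entropy is finite, then $\sum_jb_j<\infty$ and these terms are dominated by $\sum_j|B_j|Mf$. In general we group them. Let $j_0:=1$ and $j_{w+1}:=\lceil e^{j_w}\rceil$, and let $I_w$ be the set of integers in $[j_w,j_{w+1})$. For $w\ge2$ put
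\[
\nu_w:=\sum_{j\in I_w}|B_j|,\qquad S_wf:=\nu_w\Big(\sup_{u\ge j_{w-1}}|P_uf|\Big).
\]
The sums \eqref{eq:bsum} are bounded, so $\nu_w(G)\le C$. The $S_w$ are therefore uniformly bounded on $L^p$. They are sublinear, and $S_wf\le S_wh$ whenever $|f|\le h$. Note also that
\begin{equation}\label{eq:tower}
s_{j+1}+T_j\le j_{w+3}\qquad\text{for }j\in I_w,\ w\ge2 .
\end{equation}

Consider a term $B_jP_uf$ of \eqref{eq:four}, where $u=t-s_{j+1}$, $j\le J-2$, $j\in I_w$ and $w\ge2$. We have $u\ge\tau_{j+1}\ge(\log j)^2\ge j_{w-1}$. If $u\ge T_j$ we use \eqref{eq:late}. If $u<T_j$, then $j_w\le J\le t<j_{w+3}$ by \eqref{eq:tower}, and for given $J$ this allows at most three values of $w$. Consequently
\begin{equation}\label{eq:Bsum}
\Big|\sum_{j\le J-2}B_jP_{t-s_{j+1}}f\Big|
\le\sum_{j<j_2}|B_j|Mf+\sum_j\big(|B_j(G)|Mf+\Psi_jf\big)+3\sup_{w\ge2}S_wf .
\end{equation}
The first two sums are bounded on $L^p$, by \eqref{eq:S1}, \eqref{eq:psi} and Proposition \ref{prop:blocks}(c).

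It remains to bound the supremum. Fix $w_0$ and let $\kappa<\infty$ be the norm of $f\mapsto\max_{2\le w\le w_0}S_wf$ on $L^p$. For each $w$ write
\[
f=(f-P_{j_{w-2}}f)+P_{j_{w+3}}f+\Delta_wf,\qquad\Delta_w:=P_{j_{w-2}}-P_{j_{w+3}} .
\]
For the first piece,
\[
S_w(f-P_{j_{w-2}}f)\le\nu_wM\big(P_{j_{w-1}}f-P_{j_{w-1}+j_{w-2}}f\big).
\]
By \eqref{eq:der} this has norm at most $Cj_{w-2}\,j_{w-1}^{-1/2}\|f\|_p$, which is summable in $w$. For the second piece, \eqref{eq:tower} gives
\[
S_w(P_{j_{w+3}}f)\le CMf+\sum_j\Psi_jf ,
\]
and the right side does not depend on $w$.

For the third piece let $\Gamma:=(\sum_w|\Delta_wf|^2)^{1/2}$. Each $\Delta_w$ is a sum of five consecutive differences $P_{j_i}-P_{j_{i+1}}$, so $\|\Gamma\|_p\le C\|f\|_p$ by \eqref{eq:S2}. For $0<\gamma<1$ put $h_w:=|\Delta_wf|\,\mathbf 1_{\{|\Delta_wf|>\gamma\Gamma\}}$. At any point at most $\gamma^{-2}$ of the $h_w$ are non-zero, so $\sum_wh_w^p\le\gamma^{-2}\Gamma^p$. Since $|\Delta_wf|\le\gamma\Gamma+h_w$,
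\[
\Big\|\max_{2\le w\le w_0}S_w\Delta_wf\Big\|_p
\le\gamma\kappa\|\Gamma\|_p+\Big(\sum_w\|S_wh_w\|_p^p\Big)^{1/p}
\le C(\gamma\kappa+\gamma^{-2/p})\|f\|_p .
\]
Adding the three pieces gives $\kappa\le C(1+\gamma\kappa+\gamma^{-2/p})$, with $C$ independent of $\gamma$ and $w_0$. Choosing $\gamma$ with $C\gamma\le1/2$ bounds $\kappa$ independently of $w_0$. Hence $\sup_wS_w$ is bounded on $L^p$.

\medskip\noindent\emph{Step 5: Conclusion.} By \eqref{eq:S1}, \eqref{eq:four} and Steps 2--4, we have $\|\sup_{t\in\TT}|a_tf|\|_p\le C\|f\|_p$. Apply this to $|f|$ and use \eqref{eq:embed}, \eqref{eq:fill} and $\inf_tW_t>0$. This gives the maximal inequality of the theorem.

By the maximal inequality, the set of $f$ for which $A_nf\to\bar f$ almost everywhere is closed in $L^p$. It contains the invariant functions. These, together with the functions $f=(\delta_o-\mu)h$ with $h$ bounded, span a dense subspace of $L^2$, and hence of $L^p$.

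So let $f=(\delta_o-\mu)h$ with $h$ bounded. Then $\bar f=0$, and $\|P_uf\|_\infty\le C(1+u)^{-1/2}$ by \eqref{eq:der}. Apply \eqref{eq:four} to $f$ and let $t\to\infty$ in $\TT$. The first term tends to zero uniformly. The second tends to zero almost everywhere, by \eqref{eq:Fsum} and dominated convergence for series. The third is at most
\[
C\sum_{j\le J-2}j^{-1}(J-j-1)^{-1/2}\longrightarrow0 .
\]
The fourth tends to zero almost everywhere by \eqref{eq:rho}. As $f$ is bounded, \eqref{eq:fill} extends the convergence to all $t$. Thus $A_nf\to0$ almost everywhere. Convergence in $L^p$ follows by domination.
\end{proof}

\section{Sharpness of the Results}\label{sec:sharp}

\subsection{Necessity of the Entropy Conditions}
Assumptions {\bf(A)} and {\bf(A$_0$)} depend only on the masses of $\mu$. We show that whenever one of them fails, the masses can be placed on $\bZ$ so that the corresponding theorem fails. The idea is that very rare steps are seen with one sign only. A rotation chosen after the urn has been observed can then turn them into a drift. The drift causes divergence in the way familiar from moving averages \cite{BJR}.

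\begin{theorem}\label{thm:sharp}
Let $(p_i)_{i\ge1}$ be a probability vector with positive entries. Put $q_i:=i!\,\lceil1/p_i\rceil$ and $z_i:=q_1\cdots q_i$. Let $\mu$ give mass $p_i/2$ to each of $z_i$ and $-z_i$, and let $G=z_1\bZ\cong\bZ$.
\begin{itemize}
\item[(a)] If {\bf(A$_0$)} fails, then $\|A_n-P_{\log n}\|_*$ does not tend to zero, even in probability.
\item[(b)] If {\bf(A)} fails, then almost surely there are an action and a set $E$ with $\mathsf m(E)\le1/2$ such that $\limsup_nA_n\mathbf 1_E(x)=1$ for every $x$. In particular, $A_n\mathbf 1_E$ does not converge almost everywhere.
\end{itemize}
\end{theorem}

\begin{proof}
Fix an integer $Q\ge2$, let $m$ be large, and put $N:=\lfloor e^{m^2}\rfloor$. Call ball $k$ \emph{fresh} if $m\le k\le N$ and $\mu(\xi_k)<k^{-4}$. For $m\le n\le N$ let
\[
\lambda_n:=\sum_{k=m}^n\frac{\eps(4\log k)}k,
\qquad\text{so that}\qquad
\lambda_N\ge\frac14\int_{4\log m}^{4m^2}\eps(u)\,du .
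\]
For large $s$, each of $[s,s^2]$ and $[s^2,e^s]$ lies in an interval $[4\log m,4m^2]$ with $m$ large. Hence
\begin{equation}\label{eq:lambda}
\limsup_{m\to\infty}\lambda_N\ge\frac18\limsup_{s\to\infty}K(s).
\end{equation}

Say that ball $k$ has \emph{index} $i$ if $\xi_k=\pm z_i$. Let $\mathcal I$ be the set of indices of the fresh balls. Then
\[
\sum_{i\in\mathcal I}p_i\le\sum_{k\ge m}2k^{-4}\le Cm^{-3}.
\]
In particular, for large $m$ all elements of $\mathcal I$ exceed $Q$. For $i\in\mathcal I$ let $\sigma_i$ be the sign of the step of the first fresh ball with index $i$. Define
\[
\alpha:=\sum_{i\in\mathcal I}\frac{\sigma_i}{Qz_i}.
\]
In $\alpha z_j$ the terms with $i<j$ are integers, because $Q$ divides $q_j$ when $j>Q$. The terms with $i>j$ have total size at most $\sum_{i\in\mathcal I}1/q_i\le Cm^{-3}$. So, modulo one and up to an error $Cm^{-3}$, the number $\alpha z_j$ equals $\sigma_j/Q$ if $j\in\mathcal I$ and $0$ otherwise.

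Call ball $k$ \emph{spoiled} if some fresh ball $l\ne k$ has the same index. Conditioning on $\xi_l$ shows that this has probability at most $\sum_{l\ge m}2l^{-4}\le Cm^{-3}$. If $k$ is not spoiled, then
\[
\dist\big(\alpha\xi_k-Q^{-1}\mathbf 1_{\{k\text{ fresh}\}},\,\bZ\big)\le Cm^{-3}.
\]

For $m\le n\le N$ let $v_n$ be an independent uniform ball among the first $n$. The events that $k$ lies on the path from the root to $v_n$, for $2\le k\le n$, are independent and have probabilities $1/k$; see \cite[proof of Theorem 2.2]{BT16}. They are also independent of the steps. So the number $\Phi_n$ of fresh balls on this path is a sum of independent Bernoulli variables, with $\bE\Phi_n=\lambda_n$. The mean length of the path is at most $\log N\le m^2$. Therefore
\begin{equation}\label{eq:phase}
\bE\dist\big(\alpha Z_{v_n}-\Phi_n/Q,\,\bZ\big)\le C/m .
\end{equation}

(a) Take $Q=2$ and the character $\chi(y):=e^{2\pi i\alpha y}$. By \eqref{eq:phase},
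\[
\bE\operatorname{Re}\chi(A_N)\le\bE(-1)^{\Phi_N}+C/m\le e^{-2\lambda_N}+C/m .
\]
On the other hand $0\le1-\chi(\mu)\le Cm^{-3}$, so $\chi(P_{\log N})\ge1-C/m$. By \eqref{eq:lambda} we conclude that $\limsup_n\bE\|A_n-P_{\log n}\|_*>0$. Since the norm is at most $2$, this proves (a).

(b) Let $r\ge1$, $L:=2^{r+3}$ and $Q:=16L^8$. By \eqref{eq:lambda} there are arbitrarily large $m$ with $\lambda_N\ge Q$. For such $m$ choose $n_1,\dots,n_L\in[m,N]$ with $|\lambda_{n_l}-lQ/L|\le1$. The variance of $\Phi_{n_l}$ is at most $Q+1$. So by \eqref{eq:phase} we can fix $m\ge r$ such that
\[
\bE\dist\big(\alpha Z_{v_{n_l}}-l/L,\,\bZ\big)\le2Q^{-1/2}+C/m\le L^{-4},\qquad1\le l\le L .
\]
Write $\alpha_r$ for the resulting $\alpha$. Markov's inequality, applied twice, shows that with probability at least $1-1/L$,
\begin{equation}\label{eq:sweep}
A_{n_l}\{y:\dist(\alpha_ry-l/L,\bZ)>1/L\}\le1/L\qquad\text{for all }1\le l\le L .
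\end{equation}
By the Borel--Cantelli lemma, almost surely \eqref{eq:sweep} holds for all large $r$.

Let $y\in G$ act on $X=(\bR/\bZ)^{\bN}$, with Haar measure, by adding $(\alpha_ry)_{r\ge1}$. Put
\[
E:=\bigcup_{r\ge1}\{x:\dist(x_r,\bZ)\le2^{-r-2}\},
\]
so that $\mathsf m(E)\le1/2$. Given $x$ and a large $r$, choose $l$ with $\dist(x_r+l/L,\bZ)\le1/L$. Then \eqref{eq:sweep} gives $A_{n_l}\mathbf 1_E(x)\ge1-1/L$, and $n_l\ge r$. Hence $\limsup_nA_n\mathbf 1_E(x)=1$. Since $\int A_n\mathbf 1_E\,d\mathsf m\le1/2$ for all $n$, almost everywhere convergence is impossible.
\end{proof}

\noindent{\bf Remark:} Symmetry cannot simply be dropped from Theorem \ref{thm:pointwise}. For $\mu=\delta_1$ on $\bZ$, the proof of (b) applies with $\alpha=1/Q$ and with every ball $k\ge2$ counted as fresh.

\subsection{Failure for Independent Colors}
The next result shows that Theorem \ref{thm:norm} does not come from closeness in total variation, and that it depends on the tree. It is an analogue of the lower bound for random generators in \cite{HPV}.

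\begin{prop}\label{prop:iid}
Let $G$ be the free group on $d=2000$ generators, and let $\mu$ be uniform on the generators and their inverses. Then $\|A_n-P_{\log n}\|_1\to2$. If $g_1,\dots,g_n$ are independent with law $P_{\log n}$, then with probability tending to one
\[
\Big\|\frac1n\sum_{k\le n}\delta_{g_k}-P_{\log n}\Big\|_*\ge1-o(1).
\]
\end{prop}

\begin{proof}
Put $t:=\log n$ and $r:=\lceil t/4\rceil$, so that $(2d-1)^r\ge n^{2.07}$. Call a reduced word \emph{long} if it has at least $3r$ letters. The walk has speed $1-1/d>3/4$, so the long words have $P_t$-mass $1-o(1)$. Given its length, a word with law $P_t$ is uniformly distributed. Hence the long words which begin with one of $2n$ given prefixes of length $r$ have mass at most $2n(2d-1)^{-r}=o(1)$. In particular every set of $n$ elements has mass $o(1)$, which proves the first claim.

Consider the prefixes of length $r$ of the words $g_k$ and $g_k^{-1}$, for all long $g_k$. Any two coincide with probability at most $(2d-1)^{-r}$. So with probability $1-o(1)$ they are all distinct. Assume this, and let $H$ be the subgroup generated by the long $g_k$.

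In a reduced product of these generators and their inverses, each factor loses fewer than $r$ letters at each end. Every non-trivial element of $H$ therefore begins with one of the above prefixes, and $P_t(H)=o(1)$. On the other hand, $H$ contains a fraction $1-o(1)$ of the $g_k$. In the representation $\pi$ on $\ell^2(G/H)$ we have $\langle\pi(\nu)\delta_H,\delta_H\rangle=\nu(H)$, and the second claim follows.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Urn Models Associated with Random Walks on $\bZ^d$}
Here Theorem \ref{thm:norm} says that the characteristic functions of $A_n$ and $P_{\log n}$ are close uniformly over all frequencies. L\'evy's continuity theorem then gives the following.

\begin{cor}
Let $\mu$ be a distribution on $\bZ^d$ which satisfies {\bf(A$_0$)}. Almost surely, for every sequence of affine maps $\phi_n$ of $\bR^d$ such that $P_{\log n}\circ\phi_n^{-1}$ converges weakly, $A_n\circ\phi_n^{-1}$ converges weakly to the same limit.
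\end{cor}

A finite logarithmic moment implies finite entropy. So on the lattice this recovers the Gaussian and stable limits of \cite{BT16}, in the almost sure forms proved in \cite{Janson21,BR}.

\subsection{Compact Groups and Kazhdan Groups}

\begin{cor}
For every $G$ and $\mu$, the following hold almost surely.
\begin{itemize}
\item[(a)] For every homomorphism $\phi$ from $G$ onto a dense subgroup of a compact group, the sequence $\phi(Z_n)$ is equidistributed for Haar measure.
\item[(b)] If $G$ has Kazhdan's property (T), then $\|\pi(A_n)\|\to0$ uniformly over all unitary representations $\pi$ without non-zero invariant vectors.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Theorem \ref{thm:mean} and the Peter--Weyl theorem. In (b), property (T) gives $c>0$ such that $\EE(\eta)\ge2c\|\eta\|^2$ in all these representations. So $1-\pi(\mu)$ has an inverse of norm at most $1/c$. Hence $\|\pi(A_n)\|\le\|A_n(\delta_o-\mu)\|_*/c$.
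\end{proof}

\subsection{Products of Random Matrices}
Let $\mu$ be a distribution on a countable alphabet. Given contractions $L_i$ of a Hilbert space, one for each letter $i$, consider the urn whose colors are the operators $Y_1=1$ and $Y_n=Y_{D_n}L_{\xi_n}$.

\begin{cor}
If $\mu$ satisfies {\bf(A$_0$)}, then almost surely
\[
\sup_{(L_i)}\Big\|\frac1n\sum_{k=1}^nY_k-\exp\Big(\Big(\sum_i\mu(i)L_i-1\Big)\log n\Big)\Big\|\longrightarrow0 ,
\]
where the supremum is over all families of contractions on all Hilbert spaces.
\end{cor}

\begin{proof}
Let $\mathcal H$ be the Hilbert space. Sch\"affer's construction \cite[Chapter I]{SF} dilates each $L_i$ to a unitary operator on the same space $\mathcal H_-\oplus\mathcal H\oplus\mathcal H_+$. This operator is block triangular with central block $L_i$. So any product of the $L_i$ is the compression to $\mathcal H$ of the corresponding product of unitaries. Now apply Theorem \ref{thm:norm} to the free group on the alphabet.
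\end{proof}

\section{Conclusion}
For urns driven by random walks on countable groups, the principle that the urn follows its Markov chain at time $\log n$ holds almost surely and in all unitary representations at once. For symmetric walks it also holds pointwise in all measure preserving actions. The only obstruction is the entropy of the step distribution in the windows $[s,e^s]$. It has to vanish for convergence in norm and to stay bounded for pointwise convergence, while mean convergence always holds.

Three questions remain. Theorem \ref{thm:pointwise} does not cover $p=1$, and Tao's counterexample for free groups \cite{Tao} suggests that it fails there. We have not determined which non-symmetric walks satisfy the pointwise theorem. Finally, our conditions are exact among conditions on the masses of $\mu$, but a particular measure on a particular group may satisfy the conclusions without them.

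\end{document}
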